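\documentclass[leqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\se}{\subseteq}
\newcommand{\sm}{\setminus}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\setlist[enumerate]{label=\textnormal{(\roman*)}}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\newtheorem{maincor}[main]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{sublem}[thm]{Sublemma}
\theoremstyle{definition}
\newtheorem*{maindfn}{Definition}
\newtheorem{eg}[thm]{Example}

\begin{document}
\title{Lopsided separations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{entanglement, tree of tangles, canonical, well-linked, fixed-parameter algorithm}
\subjclass[2020]{05C83, 05C40, 05C85}

\begin{abstract}
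\noindent
Carmesin and Kurkofka obtained a canonical tree of tangles in one step, by selecting from each entanglement the separations with the fewest crossings. We show that one may instead select those with the smallest side. Those of order at most $k$ can then be computed in time $2^{O(k)}n^{O(1)}$, while the original selection is NP-hard to compute already for $k=1$. The best previous bound for computing a canonical tree of tangles was~$n^{O(k)}$.

Our main tool is a description of the smallest sides by a strict form of well-linkedness.
\end{abstract}
\maketitle

\section{Introduction}

We give a one-step construction of canonical trees of tangles that compares nothing but the sizes of sides, and we turn it into a single-exponential fixed-parameter algorithm.

A \emph{tangle} locates a highly connected region of a graph by selecting, for each separation of low order, the side on which the region lies. A separation \emph{distinguishes} two tangles if they select different sides of it, and it does so \emph{efficiently} if no separation of smaller order distinguishes them. Robertson and Seymour~\cite{GMX} proved that the separations of a single tree-decomposition can distinguish all tangles efficiently. This tree-decomposition can be chosen \emph{canonically}, that is, by a construction which commutes with isomorphisms~\cite{CDHH,DHL,EKT}.

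Carmesin and Kurkofka~\cite{CK} introduced \emph{entanglements}, which generalise the sets of separations that efficiently distinguish two given tangles; see Section~\ref{sec:knots}. They call a separation \emph{friendly} if, among the members of some entanglement, it crosses the fewest separations that lie in entanglements. Their main theorem is this:
\begin{equation}\label{eq:CK}
\textit{No two friendly separations of a finite graph cross.}
\end{equation}
Every entanglement has a friendly member, so \eqref{eq:CK} produces a canonical tree-decomposition in one step. However, the parameter being minimised depends on all entanglements of all orders. Jacobs, Knappe and Kurkofka~\cite{JKK} pointed out that entanglements are awkward for algorithms, and replaced them with \emph{bottlenecks}, which they process one order at a time. To our knowledge, the fastest algorithm for any canonical tree of tangles is still that of Grohe and Schweitzer~\cite{GS}, which takes time $n^{O(k)}$ for separations of order at most $k$ in an $n$-vertex graph.

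To state our main result we need two definitions.

\begin{maindfn}[Lopsided]
A separation is \emph{lopsided} if it lies in an entanglement $\eps$ and one of its sides has minimum size among all sides of members of~$\eps$.
\end{maindfn}

\begin{maindfn}[Knot]
A non-empty set $K$ of vertices of a graph $G$ is a \emph{knot}, of \emph{order} $|N(K)|$, if every proper separation $\{X,Y\}$ of $G[K\cup N(K)]$ satisfies
\[|X\cap Y|>\min\{\,|X\cap N(K)|,\,|Y\cap N(K)|\,\}.\]
Two knots of the same order $k$ are \emph{tied} if they are disjoint, no edge joins them, and they cannot be separated by deleting fewer than $k$ other vertices.
\end{maindfn}

\begin{main}\label{Main}
Let $G$ be a graph on $n$ vertices.
\begin{enumerate}
\item The lopsided separations of $G$ are nested. They define a canonical tree-decomposition that displays a member of every entanglement, and so distinguishes all tangles efficiently.
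\item They are precisely the separations $\{K\cup N(K),\,V(G)\sm K\}$ for which $K$ is a knot tied to a knot of size at least~$|K|$.
\item Given $G$ and $k$, those of order at most $k$ can be computed deterministically in time $2^{O(k)}n^{O(1)}$.
\end{enumerate}
\end{main}

Part (i) gives the conclusion of \eqref{eq:CK} for a parameter that can be read off from the separation itself. Part (ii) describes the outcome without any reference to tangles, entanglements or crossings. Part (iii) improves the bound of Grohe and Schweitzer for graphs:

\begin{maincor}\label{MainCor}
In time $2^{O(k)}n^{O(1)}$ one can compute a canonical tree-decomposition of adhesion at most $k$ that efficiently distinguishes every two tangles which can be distinguished by a separation of order at most~$k$.
\end{maincor}

The running time is thus polynomial for $k=O(\log n)$, and not just for constant $k$. Both the change of parameter and a superpolynomial dependence on $k$ are necessary for Theorem~\ref{Main}(iii):

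\begin{main}\label{Hard}
Unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm decides whether a given separation of order one is friendly, and none decides whether a given graph has a lopsided separation.
\end{main}

Fixed-parameter algorithms are known for related decompositions that are not canonical. Korhonen~\cite{Kor} computes $k$-lean tree-decompositions in time $k^{O(k^2)}n+O(|E(G)|)$. Unbreakable decompositions can be computed in time $k^{O(k)}n^{O(1)}$ \cite{Cygan,ALLS}, and Kumabe~\cite{Kum} recently achieved single-exponential time for edge-cuts. The algorithms of \cite{Kor,ALLS} depend on $n$ much more mildly than ours, and the algorithm of \cite{GS} applies to all connectivity functions.

Several of our ideas have precedents. Knots are a strict version of the well-linked sides used in~\cite{GMX,Kor}. Inclusionwise minimal efficient separations are central to~\cite{GS}, and Siebertz~\cite{Sie} uses their laminarity relative to a fixed tangle. Lemma~\ref{lem:axiom} is close in spirit to the definition of bottlenecks~\cite{JKK}. Our branching rule is a two-sided variant of the usual one for important separators, a notion due to Marx~\cite{Marx}.

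Section~\ref{sec:knots} relates entanglements to knots. Parts (i) and (ii) of Theorem~\ref{Main} are proved in Section~\ref{sec:nested}, and part (iii) in Section~\ref{sec:algo}. Section~\ref{sec:hard} contains the proof of Theorem~\ref{Hard}.

\section{Knots in entanglements}\label{sec:knots}

Throughout, $G$ is a finite graph with vertex set $V$, and $n=|V|$. Recall that $\{A,B\}$ is a \emph{separation} of $G$ if $A\cup B=V$ and no edge joins $A\sm B$ to $B\sm A$. It is \emph{proper} if both these differences are non-empty.

We encode its orientation $(A,B)$ as the map $s\colon V\to\{1,0,-1\}$ that takes these three values on
\[s^+:=A\sm B,\qquad s^0:=A\cap B,\qquad s^-:=B\sm A,\]
respectively, and we call $s$ a separation too. Its \emph{order} is $|s|:=|s^0|$, and its \emph{reverse} is $\bar s:=-s$. We write $\le$, $\wedge$ and $\vee$ for the pointwise order, minimum and maximum. With these, the separations form a distributive lattice. Two separations are \emph{nested} if they have comparable orientations, and they \emph{cross} otherwise. The \emph{corners} of $s$ and $t$ are $s\wedge t$, $s\wedge\bar t$, $\bar s\wedge t$ and $\bar s\wedge\bar t$.

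For $X\se V$ put $t(X):=\sum_{x\in X}t(x)$. Counting zeros gives
\begin{gather}
|s\wedge t|+|s\vee t|=|s\wedge t|+|\bar s\wedge\bar t|=|s|+|t|,\label{eq:mod}\\
|s\wedge t|=|s|-|s^0\cap t^-|+|s^+\cap t^0|,\label{eq:corner}\\
|s\wedge t|-|s\wedge\bar t|=t(s^0).\label{eq:diff}
\end{gather}

We regard sets of unoriented separations as sets of oriented ones that are closed under reversal. In this notation, an \emph{entanglement}~\cite{CK} is a non-empty such set $\eps$ of proper separations with the following property.
\begin{enumerate}[label=($\mathcal E$)]
\item\label{E} Whenever $s\in\eps$ crosses a separation $p$ with $|s\wedge p|,|s\wedge\bar p|\le|s|$, one of $s\wedge p$ and $s\wedge\bar p$ has order $|s|$ and belongs to~$\eps$.
\end{enumerate}

We use two published facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} The separations that efficiently distinguish two given distinguishable tangles form an entanglement \cite[Lemma~2.1]{CK}.
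\item\label{F2} Every nested set of proper separations is the set of separations induced by the edges of a tree-decomposition, which is canonically determined by that set \cite{GMX,CDHS}.
\end{enumerate}
The standard construction behind \ref{F2} takes time polynomial in $n$ and the size of the nested set.

Let us say that $p$ \emph{splits} $s$ if $s\not\le p$, $s\not\le\bar p$ and $|s\wedge p|,|s\wedge\bar p|\le|s|$. We then call $s\wedge p$ and $s\wedge\bar p$ the \emph{pieces} of the split.

\begin{lem}\label{lem:split}
Let $s=(A,B)$ and $S=A\cap B$. A separation $p$ splits $s$ if and only if the separation $(X,Y):=(A\sm p^-,A\sm p^+)$ of $G[A]$ is proper and satisfies $|X\cap Y|\le\min\{|X\cap S|,|Y\cap S|\}$. Every separation of $G[A]$ arises in this way from some $p$ that vanishes outside~$A$.
\end{lem}
\begin{proof}
By \eqref{eq:corner}, we have $|s\wedge p|\le|s|$ if and only if $|s^+\cap p^0|\le|S\cap p^-|$. Adding $|S\cap p^0|$ turns this into $|X\cap Y|\le|Y\cap S|$. When this inequality holds, $s\le p$ is equivalent to $A\cap p^-=\emptyset$, that is, to $X=A$. The same applies to $\bar p$, with $X$ and $Y$ exchanged. Finally, extending a separation of $G[A]$ by zeros yields a separation of~$G$.
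\end{proof}

\begin{lem}\label{lem:knot}
The separations $r$ with $r^+\ne\emptyset$ that cannot be split are precisely the separations $(K\cup N(K),V\sm K)$ with $K$ a knot. Every knot is connected.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:split}, the separation defined by a knot cannot be split. Conversely, suppose that $r=(A,B)$ cannot be split, and let $K$ be the vertex set of a component of $G[r^+]$. Then $N(K)\se r^0$, so the separation $(K\cup N(K),A\sm K)$ of $G[A]$ satisfies the inequality in Lemma~\ref{lem:split}. Hence it is not proper, which means that $K=r^+$ and $N(K)=r^0$. Now $K$ is a knot by Lemma~\ref{lem:split}.
\end{proof}

From now on we identify a knot $K$ with the separation $r=(K\cup N(K),V\sm K)$. Note that $r\le s$ if and only if $r^+\se s^+$. So two knots $r,r'$ of order $k$ are tied if and only if $r\le\bar r'$ and every $s$ with $r\le s\le\bar r'$ has order at least~$k$.

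Call $s$ \emph{well-linked} if $\max\{|s\wedge p|,|s\wedge\bar p|\}\ge|s|$ for all separations~$p$.

\begin{lem}\label{lem:axiom}
A non-empty set $\eps$ of proper separations, closed under reversal, is an entanglement if and only if every split of a member $s\in\eps$ has a piece of order $|s|$ in~$\eps$. In particular, members of entanglements are well-linked.
\end{lem}
\begin{proof}
Any $p$ as in \ref{E} splits $s$. Conversely, suppose that $p$ splits $s\in\eps$. Resetting $p$ to zero on $s^-$ does not change the pieces. Afterwards we have $\bar s\not\le p$ and $\bar s\not\le\bar p$, since $s^-\neq\emptyset$. So $p$ crosses $s$, and \ref{E} applies.
\end{proof}

For knots $r,r'$ with $r\le\bar r'$, possibly of different orders, let $\eps(r,r')$ consist of the separations of minimum order among all $s$ with $r\le s\le\bar r'$. Its reverses form $\eps(r',r)$. If $r$ and $r'$ are tied, then $r,\bar r'\in\eps(r,r')$. The next two lemmas show that knots generate entanglements, and that every separation in an entanglement arises in this way.

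\begin{lem}\label{lem:two}
Let $s\in\eps(r,r')$, and suppose that $|s\wedge p|,|s\wedge\bar p|\le|s|$. Then there is $q\in\{p,\bar p\}$ with $r\le q$ and $s\wedge q\in\eps(r,r')$. Hence $\eps(r,r')\cup\eps(r',r)$ is an entanglement.
\end{lem}
\begin{proof}
Let $q\in\{p,\bar p\}$ and $c:=s\wedge q$. As $r\le r\vee c\le s$, we have $|r\vee c|\ge|s|\ge|c|$. By \eqref{eq:mod} it follows that $|r\wedge q|=|r\wedge c|\le|r|$. This holds for both choices of $q$, but $p$ does not split $r$. So $r\le q$ for one choice, and then $r\le s\wedge q\le\bar r'$ gives $s\wedge q\in\eps(r,r')$.

The members of $\eps(r,r')$ are proper, because $r^+$ and $r'^+$ are non-empty. So the last assertion follows from Lemma~\ref{lem:axiom} and symmetry.
\end{proof}

\begin{lem}\label{lem:descent}
For every member $s$ of an entanglement $\eps$ there are tied knots $r,r'\in\eps$ with $s\in\eps(r,r')$.
\end{lem}
\begin{proof}
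Let $k:=|s|$. For separations $c,d$ of order $k$, write $c\preccurlyeq d$ if $c\le d$ and every separation between them has order at least $k$. This relation is transitive: if $c\preccurlyeq d\preccurlyeq e$ and $c\le t\le e$, then $|t|=|t\wedge d|+|t\vee d|-k\ge k$.

Suppose that $p$ splits $s$. By Lemma~\ref{lem:axiom} we may assume that $s\wedge p$ has order $k$ and lies in $\eps$. We claim that $s\wedge p\preccurlyeq s$. Given $t$ with $s\wedge p\le t\le s$, put $q:=p\vee t$, so that $s\wedge q=t$. By \eqref{eq:diff},
\[|t|-|s\wedge\bar q|=q(s^0)\ge p(s^0)=|s\wedge p|-|s\wedge\bar p|\ge0.\]
As $s$ is well-linked, this gives $|t|\ge k$, as claimed.

By splitting repeatedly we reach a knot $r\in\eps$ with $r\preccurlyeq s$. Likewise there is a knot $r'\in\eps$ with $r'\preccurlyeq\bar s$. Then $r\preccurlyeq s\preccurlyeq\bar r'$, and the lemma follows by transitivity.
\end{proof}

\begin{eg}
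A non-empty connected set $K$ whose neighbourhood $S$ is a clique is a knot. Indeed, let $\{X,Y\}$ be a proper separation of $G[K\cup S]$, with $S\se X$ say. Then $K$ meets $Y\sm X$, but is not contained in it, as otherwise $S\se Y$ and $X\sm Y=\emptyset$. So $K$ meets $X\cap Y$, which gives $|X\cap Y|>|Y\cap S|$.

In particular, the two sides of each chord of a triangulated polygon give tied knots. So the separations along the chords of the Farey graphs, which are friendly by \cite[Example~2.2]{CK}, are also lopsided.
\end{eg}

\section{Lopsided separations are nested}\label{sec:nested}

Call a knot $r$ \emph{lopsided} if it is tied to a knot $r'$ with $|r^+|\le|r'^+|$.

\begin{lem}\label{lem:char}
The lopsided separations are precisely the lopsided knots and their reverses.
\end{lem}
\begin{proof}
Let $s=(A,B)$ lie in an entanglement $\eps$ in which no side is smaller than $A$. Choose $r,r'\in\eps$ by Lemma~\ref{lem:descent}. As $r\le s$, the side $r^+\cup r^0$ is contained in $A$, and so equals $A$. Since $r^+\se s^+$ and $|r|=|s|$, it follows that $r=s$. As $r'\in\eps$ has the same order as $r$, the minimality of $|A|$ also gives $|r^+|\le|r'^+|$.

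Conversely, let $r$ be tied to $r'$ with $|r^+|\le|r'^+|$. Then $r$ lies in the entanglement $\eps(r,r')\cup\eps(r',r)$, in which every side includes $r^+\cup r^0$ or $r'^+\cup r'^0$. So $r$ is a lopsided separation.
\end{proof}

\begin{lem}\label{lem:cross}
Let $r,r'$ and $q,q'$ be two pairs of tied knots. If $r$ and $q$ cross, then $r'^+\subsetneq q^+$ and $q'^+\subsetneq r^+$.
\end{lem}
\begin{proof}
By symmetry we may assume that $k:=|r|\le|q|=:\ell$. Both $\bar r$ and $\bar q$ are well-linked, by Lemmas~\ref{lem:axiom} and~\ref{lem:two}. By \eqref{eq:mod},
\[|r\wedge q|+|\bar r\wedge\bar q|=k+\ell=|r\wedge\bar q|+|\bar r\wedge q|.\]
As $r$ does not split $q$, one of $r\wedge q$ and $\bar r\wedge q$ has order greater than~$\ell$.

Suppose first that $|\bar r\wedge q|>\ell$. Then $|r\wedge\bar q|<k\le\ell$. As $q$ does not split $r$, we have $|r\wedge q|>k$, and hence $|\bar r\wedge\bar q|<\ell$. This contradicts the well-linkedness of~$\bar q$.

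So $|r\wedge q|>\ell$, and thus $|\bar r\wedge\bar q|<k\le\ell$. The well-linkedness of $\bar r$ and $\bar q$ now gives $|\bar r\wedge q|\ge k$ and $|r\wedge\bar q|\ge\ell$, and both must be equalities. Apply Lemma~\ref{lem:two} to $\bar r\in\eps(r',r)$ with $p=q$. As $\bar r\wedge\bar q$ has too small an order to lie in $\eps(r',r)$, we obtain $r'\le q$. In the same way, $\bar q\in\eps(q',q)$ and $p=r$ give $q'\le r$.

Finally, $r'$ is nested with $r$ while $q$ is not, so $r'\ne q$ and hence $r'^+\ne q^+$. Similarly, $q'^+\ne r^+$.
\end{proof}

\begin{thm}\label{thm:nested}
The lopsided knots are nested, and there are at most $2n$ of them.
\end{thm}
\begin{proof}
Let $r,q$ be tied to $r',q'$, respectively, with $|r^+|\le|r'^+|$ and $|q^+|\le|q'^+|$. If $r$ and $q$ cross, then Lemma~\ref{lem:cross} gives the contradiction
\[|r^+|\le|r'^+|<|q^+|\le|q'^+|<|r^+|.\]
So they are nested. If $\bar r\le q$, then $r'\le q$ and $q'\le r$, and the same chain with weak inequalities shows that $q^+=r'^+$, which is disjoint from $r^+$. Otherwise $r\le q$, $q\le r$ or $r\le\bar q$. In all cases, $r^+$ and $q^+$ are disjoint or one includes the other. A family of non-empty subsets of $V$ with this property has at most $2n$ members.
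\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}\textnormal{(i)} and \textnormal{(ii)}]
Part (ii) is Lemma~\ref{lem:char}. The lopsided separations are nested by Theorem~\ref{thm:nested}, and their definition is invariant under isomorphisms. Every entanglement contains one. So (i) follows from \ref{F1} and~\ref{F2}.
\end{proof}

\section{Computing the lopsided separations}\label{sec:algo}

We cannot afford to list all knots of order $k$: in $K_n$ with $n>k$ there are $\binom nk$ of them. We shall list only the tied ones.

\begin{thm}\label{thm:algo}
Given $G$, an integer $k\ge1$ and the lopsided separations of order less than $k$, one can list all pairs of tied knots of order $k$ in time $2^{O(k)}n^{O(1)}$.
\end{thm}

The idea is to close in on a tied knot from both sides by minimum cuts. At each step we need to know which side of the current cut holds the majority of the knot's separator. We read this off from the lopsided separations of smaller order.

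We begin with two subroutines. A \emph{frame} is a pair $F=(a,b)$ of maps $V\to\{1,0,-1\}$, and a separation $s$ \emph{fits} $F$ if $a\le s\le b$. To \emph{prescribe} a value at a vertex is to set both $a$ and $b$ to this value there. Let $\lambda(F)$ be the least order of a separation that fits $F$, or $\infty$ if there is none. Let $\Lambda(F)$ be the set of separations of order $\lambda(F)$ that fit $F$. By \eqref{eq:mod}, this set is closed under $\wedge$ and~$\vee$.

\begin{lem}\label{lem:sub}
In polynomial time one can compute $\lambda(F)$ and, if it is finite, the least element of $\Lambda(F)$ and a maximal chain in $\Lambda(F)$. In time $3^{|s|}n^{O(1)}$ one can find a split of a given separation $s$, or decide that there is none.
\end{lem}
\begin{proof}
Form a network with two nodes $x_1,x_2$ for each vertex $x$, an arc $x_1x_2$ of capacity one, and arcs of infinite capacity from $x_2$ to $x_1$ and to $y_1$ for all neighbours $y$ of $x$. The source sides $R$ of cuts of finite capacity correspond to the separations $s$, via $s(x)=|R\cap\{x_1,x_2\}|-1$, and the capacity is $|s|$. The bounds $a$ and $b$ are enforced by infinite arcs from the source and to the sink. So one maximum flow yields $\lambda(F)$ and the least element of $\Lambda(F)$.

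To find an element covering a given $t\in\Lambda(F)$, do the following for each vertex $x$ with $t(x)<b(x)$. Replace the lower bound by $t$, raise it by one at $x$, and compute the least separation of minimum order that fits. Among the results of order $\lambda(F)$, take a minimal one; if there is none, $t$ is the greatest element. Chains have at most $2n+1$ elements.

To split $s=(A,B)$, try all values on $s^0$ and all pairs of vertices of $A$ as vertices of value $1$ and $-1$. For each choice compute a separation of $G[A]$ of minimum order with these values, and apply Lemma~\ref{lem:split}.
\end{proof}

For the analysis we fix tied knots $r,r'$ of order $k\ge1$, and put $S:=r^0$. Recall that $r$ and $\bar r$ are well-linked. A separation $t$ is \emph{light} if $t(S)<0$, and \emph{heavy} if $t(S)>0$. Anything below a light separation is light, and anything above a heavy one is heavy. By \eqref{eq:diff}, every light $t$ satisfies
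\begin{equation}\label{eq:light}
|r\wedge t|<|r\wedge\bar t|\qquad\text{and}\qquad|\bar r\wedge t|<|\bar r\wedge\bar t|.
\end{equation}

\begin{lem}\label{lem:light}
Let $t$ be a separation.
\begin{enumerate}
\item If $|t|<k$, then $t$ is light or heavy.
\item If $t$ is light, then $|r\vee t|\ge k$ and $|r\wedge t|\le|t|$.
\item If $t$ is light and $|r\vee t|\le k$, then $r\vee t\le\bar r'$.
\item If $t$ is heavy and $|r\wedge t|\le k$, then $r\le t$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) If $t(S)=0$, then \eqref{eq:diff} and well-linkedness give $|r\wedge t|\ge k$ and $|\bar r\wedge\bar t|\ge k$. So $|t|\ge k$ by~\eqref{eq:mod}.

(ii) By \eqref{eq:light} and well-linkedness, $|r\vee t|=|\bar r\wedge\bar t|\ge k$. Now use~\eqref{eq:mod}.

(iii) By \eqref{eq:light} we have $|\bar r\wedge t|<|\bar r\wedge\bar t|\le k$. Lemma~\ref{lem:two}, applied to $\bar r\in\eps(r',r)$, gives $r'\le\bar r\wedge\bar t$.

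(iv) By \eqref{eq:light} for $\bar t$ we have $|r\wedge\bar t|<|r\wedge t|\le k$. In particular $r\not\le\bar t$. As $t$ does not split $r$, it follows that $r\le t$.
\end{proof}

The next lemma says that $r$ can be reconstructed on the side $t^+$ of a light separation by a minimum cut.

\begin{lem}\label{lem:rigid}
Let $t$ be light, and let $s$ be a separation that agrees with $r$ outside $t^+$. Then $|s|\ge k$, and if $|s|=k$ then $r\le s$.
\end{lem}
\begin{proof}
The separation $p:=s\vee\bar t$ is heavy. Since $r\wedge\bar t\le s$, we have $r\wedge p=r\wedge s$. So $|r\wedge s|\ge k$, by \eqref{eq:light} for $\bar p$ and the well-linkedness of $r$. The same argument for $\bar r$ and $\bar s$ gives $|\bar r\wedge\bar s|\ge k$. By \eqref{eq:mod} these two orders sum to $k+|s|$, so $|s|\ge k$. If $|s|=k$, then $|r\wedge p|=k$. Hence $r\le p$ by Lemma~\ref{lem:light}(iv), and so $r=r\wedge p=r\wedge s\le s$.
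\end{proof}

Our algorithm \emph{records} candidates for $r$ by means of two operations.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} Given separations $t$ and $s$: for every map $\pi\colon t^0\to\{1,0,-1\}$, consider the frame that prescribes $\pi$ on $t^0$ and $s$ on~$t^-$.
\item\label{R2} Given a split of a separation $t$ into pieces $c,d$: put $W:=t^0\cup c^0\cup d^0$, and for every map $\pi\colon W\to\{1,0,-1\}$ consider the frame that prescribes $\pi$ on~$W$.
\end{enumerate}
These frames $F$ impose no further restrictions. For each of them with $\lambda(F)=k$ we record the least element of $\Lambda(F)$. If $|t|\le k$, either operation takes time $2^{O(k)}n^{O(1)}$.

\begin{cor}\label{cor:record}
If $t$ is light and $s=r\vee t$, then \ref{R1} records $r$. If $t$ is heavy and both $c$ and $d$ are light, then \ref{R2} records~$r$.
\end{cor}
\begin{proof}
In both cases let $\pi$ be the restriction of $r$. The first assertion follows from Lemma~\ref{lem:rigid}, as $r\vee t$ agrees with $r$ on~$t^-$.

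For the second, let $t_1,t_2,t_3$ be the light separations $c,d,\bar t$. The sets $t_i^+$ are disjoint, their union is $V\sm W$, and their neighbourhoods lie in $W$. Let $s$ be any separation that agrees with $r$ on $W$. The map $s_i$ that equals $s$ on $t_i^+$ and $r$ elsewhere is a separation, and
\[|s|-k=\sum_{i=1}^3\big(|s_i|-k\big).\]
By Lemma~\ref{lem:rigid}, every summand is non-negative. If $|s|=k$ they all vanish, so $r\le s_i$ for all $i$, and hence $r\le s$.
\end{proof}

Next we explain how to tell light separations from heavy ones without knowing $S$. Let $M$ be the set of lopsided separations of order less than $k$, in both orientations, and let $\sigma$ be the set of its light members.

\begin{lem}\label{lem:sigma}
From $M$ one can compute in polynomial time a list of $O(n)$ subsets of $M$ that contains~$\sigma$.
\end{lem}
\begin{proof}
This is trivial if $M=\emptyset$. Otherwise let $m$ be a maximal element of $\sigma$. We claim that $\sigma$ consists of $m$ and all $m'\in M$ with $m'<m$ or $m'<\bar m$. If $m'<m$, then $m'$ is light. If $m'<\bar m$, then $\bar m'>m$ is not light, so $m'$ is light by Lemma~\ref{lem:light}(i). As $M$ is nested, every other $m'\in M\sm\{m\}$ satisfies $m'>m$ or $m'\ge\bar m$, and so is not light. Thus $m$ determines $\sigma$, and $|M|\le4n$ by Theorem~\ref{thm:nested}.
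\end{proof}

For a separation $t$ we build a binary tree $T(t)$ of separations, with root $t$. Whenever a node $c$ has $c^+\ne\emptyset$ and is not a knot, we split it by Lemma~\ref{lem:sub} and make the two pieces its children. All nodes $c$ satisfy $c\le t$ and $|c|\le|t|$, and every leaf $e$ with $e^+\neq\emptyset$ is a knot. The set $c^+\cup c^0$ shrinks strictly from a node to its children, by Lemma~\ref{lem:split}, and the sets $c^+$ on any one level are disjoint. So $T(t)$ has $O(n^2)$ nodes and can be built in time $3^{|t|}n^{O(1)}$.

We say that $t$ \emph{escapes} a set $\rho\se M$ if some leaf of $T(t)$ is a knot that lies below no member of~$\rho$.

\begin{lem}\label{lem:oracle}
Let $|t|<k$, and suppose that neither $T(t)$ nor $T(\bar t)$ has a heavy node with two light children. Then $t$ is heavy if and only if it escapes~$\sigma$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:light}(i), every node of either tree is light or heavy. Let $h$ be the heavy one of $t$ and $\bar t$. We show that $h$ escapes $\sigma$ and $\bar h$ does not.

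Following heavy children from $h$, we reach a heavy leaf $e$ of $T(h)$. Then $e^+\ne\emptyset$, so $e$ is a knot. It lies below no light separation, so $h$ escapes~$\sigma$.

Now let $e'$ be any knot that is a leaf of $T(\bar h)$. Then $e\le h\le\bar e'$, so the members of $\eps(e,e')$ have order less than $k$. By Lemma~\ref{lem:two}, some $m\in\eps(e,e')$ is lopsided, and thus lies in $M$. As $m\ge e$ is heavy, we have $e'\le\bar m\in\sigma$. So $\bar h$ does not escape~$\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
For every ordered pair $u,v$ of distinct vertices, and every set $\rho$ from the list in Lemma~\ref{lem:sigma}, we run the following search. Its \emph{states} are pairs $(t_0,F)$ of a separation $t_0$ of order less than $k$ and a frame $F=(a,b)$ with $t_0\le a$. Initially $t_0$ is constantly $-1$, and $F$ only prescribes $1$ at $u$ and $-1$ at $v$. We write $D(F)$ for the set of vertices at which $F$ prescribes~$0$.

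A state with $\lambda(F)>k$ is discarded. In any other state we compute a maximal chain $t_1<\dots<t_\ell$ in $\Lambda(F)$. Then $t_1$ is the least element of $\Lambda(F)$ and $t_\ell$ is the greatest.

\textbf{Case 1:} $\lambda(F)=k$. Apply \ref{R1} to $t=t_{i-1}$ and $s=t_i$ for each $i=1,\dots,\ell$. The state has no children.

\textbf{Case 2:} $\lambda(F)<k$. Apply \ref{R2} to every split in the trees $T(t_i)$ and $T(\bar t_i)$, for $i=1,\dots,\ell$. Let $j\in\{0,\dots,\ell\}$ be maximal such that none of $t_1,\dots,t_j$ escapes $\rho$. With $t_{\ell+1}:=b$, put
\[F':=(a\vee t_j,\,t_{j+1})\qquad\text{and}\qquad I:=\{j,j+1\}\cap\{1,\dots,\ell\}.\]
For each $i\in I$ choose a vertex $x_i\in t_i^0\sm D(F)$. If this is impossible, the state has no children. Otherwise its children are the states $(t_j,F'')$, where $F''$ arises from $F'$ by prescribing at the vertices $x_i$ any values within the bounds of~$F'$.

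\begin{sublem}\label{sub:size}
Each search visits $O(16^k)$ states.
\end{sublem}
\begin{proof}
At each $x_i$ one of the two bounds of $F'$ is zero, so a state has at most four children. Every separation that fits a child's frame $F''$ also fits $F$, so $\lambda(F'')\ge\lambda(F)$. Moreover $D(F'')\supseteq D(F)$.

If some $x_i$ is prescribed the value $0$, then $|D(F'')|>|D(F)|$. Otherwise no $t_i$ with $i\in I$ fits $F''$. By the maximality of the chain, these are the only members of $\Lambda(F)$ that fit $F'$. So in this case $\lambda(F'')>\lambda(F)$.

Hence $\lambda+|D|$ increases from every state to its children. In a state with children we have $|D(F)|\le\lambda(F)<k$, so the search has depth less than~$2k$.
\end{proof}

Now consider a search with $u\in r^+$, $v\in r'^+$ and $\rho=\sigma$. Call a state $(t_0,F)$ \emph{good} if $t_0$ is light and $r\vee t_0$ has order at most $k$ and fits $F$. The initial state is good. In a good state we write $s:=r\vee t_0$. Then $\lambda(F)\le k$, and Lemma~\ref{lem:light}(ii) and (iii) give
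\[|s|=k\qquad\text{and}\qquad r\le s\le\bar r'.\]
Every separation $p$ that fits $F$ satisfies $p\ge t_0$, and hence $s\vee p=r\vee p$. It also satisfies $p(u)=1$ and $p(v)=-1$.

\begin{sublem}\label{sub:one}
In a good state with $\lambda(F)=k$, the knot $r$ is recorded.
\end{sublem}
\begin{proof}
Here $s\in\Lambda(F)$, so $r\le s\le t_\ell$. Let $i\ge1$ be minimal with $r\le t_i$. By Corollary~\ref{cor:record}, it suffices to show that $t_i=r\vee t_{i-1}$ and that $t_{i-1}$ is light.

If $i=1$, then $s=r\vee t_0\le t_1$. As $t_1$ is least in $\Lambda(F)$, equality holds, and $t_0$ is light by assumption.

Now let $i>1$. The separation $r\vee t_{i-1}=s\vee t_{i-1}$ lies in $\Lambda(F)$ and satisfies $t_{i-1}<r\vee t_{i-1}\le t_i$. So it equals $t_i$, and \eqref{eq:mod} gives $|r\wedge t_{i-1}|=k$. We have $r\not\le t_{i-1}$ by the choice of $i$, and $r\not\le\bar t_{i-1}$ because $r(u)=t_{i-1}(u)=1$. As $r$ cannot be split, $|r\wedge\bar t_{i-1}|>k$. So $t_{i-1}$ is light by~\eqref{eq:diff}.
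\end{proof}

\begin{sublem}\label{sub:two}
In a good state with $\lambda(F)<k$, either $r$ is recorded or some child is good.
\end{sublem}
\begin{proof}
If one of the trees $T(t_i)$ or $T(\bar t_i)$ has a heavy node with two light children, then $r$ is recorded, by Corollary~\ref{cor:record}. So assume not. By Lemma~\ref{lem:oracle}, $t_j$ is light, and $t_{j+1}$ is heavy if $j<\ell$.

First we show that the vertices $x_i$ exist. Suppose that $t_i^0\se D(F)$ for some $i\ge1$. Then $t_i^0\se s^0$, so $t_i^0$ avoids both $r^+$ and $r'^+$. These sets are connected and contain $u$ and $v$, respectively. Hence $r^+\se t_i^+$ and $r'^+\se t_i^-$. As $|t_i|<k$, this contradicts the assumption that $r$ and $r'$ are tied.

Next, for all $i=1,\dots,\ell$, both $s\wedge t_i$ and $s\vee t_i$ fit $F$, and so have order at least $|t_i|$. By \eqref{eq:mod},
\begin{equation}\label{eq:push}
|s\vee t_i|\le k\qquad\text{and}\qquad|s\wedge t_i|\le k.
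\end{equation}
Put $s':=r\vee t_j=s\vee t_j$. This separation fits $F$ and has order at most $k$, by \eqref{eq:push} if $j\ge1$ and since $s'=s$ if $j=0$.

We claim that $s'$ fits $F'$. For this it remains to show that $r\le h:=t_{j+1}$ when $j<\ell$. As $t_0\le h$, the separations $r\wedge h$ and $t_0$ have join $s\wedge h$ and meet $r\wedge t_0$. By \eqref{eq:mod}, \eqref{eq:push} and Lemma~\ref{lem:light}(ii),
\[|r\wedge h|=|s\wedge h|+|r\wedge t_0|-|t_0|\le k.\]
As $h$ is heavy, Lemma~\ref{lem:light}(iv) gives $r\le h$. So $s'$ fits $F'$, and the child that prescribes the values of $s'$ at the vertices $x_i$ is good.
\end{proof}

By the three sublemmas, $r$ is recorded. So every knot of order $k$ that is tied to another one is recorded in some search. There are $O(n^3)$ searches, each with $O(16^k)$ states, and each state takes time $2^{O(k)}n^{O(1)}$. In particular, only $2^{O(k)}n^{O(1)}$ separations are recorded.

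Using Lemma~\ref{lem:sub}, we determine which of them are knots. Two such knots $q,q'$ are tied if and only if the frame $(q,\bar q')$ has $\lambda=k$, which we test for all pairs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}\textnormal{(iii)} and Corollary~\ref{MainCor}]
The knots of order zero are the components of $G$, and any two of them are tied. For the orders $1,\dots,k$ in turn, apply Theorem~\ref{thm:algo} and read off the lopsided separations of that order by Lemma~\ref{lem:char}. This proves (iii). The output does not depend on any choices made by the algorithm.

If two tangles can be distinguished by a separation of order at most $k$, then the entanglement from \ref{F1} consists of separations of order at most $k$, and one of these is lopsided. So the corollary follows from~\ref{F2}.
\end{proof}

\section{Friendly separations are hard to find}\label{sec:hard}

For a graph $H$, let $\beta(H)$ be the largest $q$ such that $K_{q,q}$ is a subgraph of $H$. Computing $\beta(H)$ is NP-hard \cite[Problem~GT24]{GJ}. We may assume that $H$ has an edge and an isolated vertex $z$. Put $S:=V(H)$ and $\beta:=\beta(H)\ge1$.

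For $q\ge1$, let $G_q$ consist of the complement of $H$ and two further disjoint cliques $C,C'$ of size $q$. Both cliques are joined completely to $S$, and there are no edges between them. Note that $z$ is adjacent to all other vertices of~$G_q$.

\begin{lem}\label{lem:Gq}
If $q>\beta$, then $C$ and $C'$ are tied knots of $G_q$. If $q=\beta$, then $G_q$ has no tied knots.
\end{lem}
\begin{proof}
Every proper separation $\{X,Y\}$ of $G_q[C\cup S]$ has $C\se X\cap Y$. So it violates the inequality in the definition of a knot if and only if both $S\sm X$ and $S\sm Y$ have size at least $q$. These two sets can be any two disjoint non-empty sets that are completely joined in $H$. Hence $C$ is a knot if and only if $q>\beta$, and likewise for $C'$. In that case they are tied, since every vertex of $S$ is adjacent to both.

Now let $q=\beta$, and suppose that $K,K'$ are tied knots. As no edge joins them, either both lie in $S$, or we may assume that $K\se C$ and $K'\se C'$. In the latter case $S$ separates them, so $N(K)=S\cup(C\sm K)$ has size at most $|S|$. Then $K=C$, which is not a knot.

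In the former case $K$ and $K'$ are completely joined in $H$, so we may assume that $|K|\le q$. Put $Z:=K\cup(N(K)\cap S)$. Then $\{Z\cup C,Z\cup C'\}$ is a proper separation of $G_q[K\cup N(K)]$. It has order $|K|+|N(K)\cap S|$, while each side contains $q+|N(K)\cap S|$ vertices of $N(K)$. So $K$ is not a knot.
\end{proof}

Let $G_q^*$ arise from $G_q$ by attaching two leaves $w,w'$ to $z$. Let $s:=(V(G_q),\{z,w,w'\})$, a separation of $G_q^*$ of order one.

\begin{lem}\label{lem:friendly}
For $q\ge\beta$, the separation $s$ is friendly in $G_q^*$ if and only if $q=\beta$.
\end{lem}
\begin{proof}
The three components of $G_q^*-z$ are pairwise tied knots of order one. In particular, $s$ lies in an entanglement. As $z$ is adjacent to all other vertices, it lies in the separator of every proper separation.

Let $q=\beta$. Tied knots of $G_q^*$ avoid $z$ and are connected. They cannot both lie in $G_q-z$, as they would then be tied knots of $G_q$. So one of them is $\{w\}$ or $\{w'\}$. By Lemma~\ref{lem:descent}, all separations in entanglements therefore have order one. There are only three proper separations of order one, and they are nested. So $s$ is friendly.

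Let $q>\beta$. Then $C$ and $C'$ are also tied knots of $G_q^*$. So $(C\cup S\cup\{w\},\,C'\cup S\cup\{w'\})$ lies in an entanglement by Lemma~\ref{lem:two}, and it crosses $s$. Now let $\eps$ be any entanglement containing $s$. As $\bar s$ splits into the knots $\{w\}$ and $\{w'\}$, we may assume by Lemma~\ref{lem:axiom} that the knot $\{w\}$ lies in $\eps$.

By Lemma~\ref{lem:descent}, every separation $p$ in an entanglement has minimum order between two knots. As $p(z)=0$, this forces $p(w)\ne0$, for otherwise we could remove $w$ from the separator. So $p$ is nested with the knot $\{w\}$. Thus $\eps$ has a member with fewer crossings than $s$, and $s$ is not friendly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Hard}]
By Lemma~\ref{lem:friendly}, $\beta$ is the largest $q\le|S|$ for which $s$ is friendly in $G_q^*$. By Lemmas~\ref{lem:char} and~\ref{lem:Gq}, it is also the largest $q\le|S|$ for which $G_q$ has no lopsided separation. So a polynomial-time algorithm for either problem would compute $\beta$ in polynomial time.
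\end{proof}

\paragraph{\bf Concluding remarks}
Our results concern finite graphs; we have not addressed the versions of \eqref{eq:CK} for infinite graphs and matroids in~\cite{CK}. Like the friendly separations, the lopsided ones may include separations that distinguish no tangles.

We leave three questions open. Can the lopsided separations of order at most $k$ be computed in linear time for fixed $k$, as $k$-lean tree-decompositions can~\cite{Kor}? Does the Exponential Time Hypothesis rule out time $2^{o(k)}n^{O(1)}$ in Theorem~\ref{Main}(iii)? And is it NP-hard to find any tree-decomposition at all that distinguishes all tangles efficiently?

\end{document}
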